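\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\nm}[1]{\lVert #1\rVert}

\title{Thick graphs are coarse horospheres:\\
a short proof that their Floyd boundary is a point}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Levcovitz proved that the Floyd boundary of a thick graph is a single point,
for every Floyd function. We give a proof of about one page that uses only the
definitions. It shows that a thick set lies in a bounded neighbourhood of one
Floyd horosphere. One more paragraph extends the theorem from wide building
blocks to unconstricted ones.
\end{abstract}

\section{Introduction}

We give a new proof of the following theorem. The terms are defined in
Section~\ref{sec:def}.

\begin{theorem}[Levcovitz \cite{L}]\label{main}
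Let $X$ be an infinite, connected, locally finite graph that is thick. Then
for every Floyd function $f$, the Floyd boundary $\partial_fX$ is one point.
In particular, thick groups have trivial Floyd boundary.
\end{theorem}

\paragraph{Previous results.}
Floyd \cite{F} showed that products of two infinite groups and nilpotent
groups have trivial boundary. Karlsson \cite{K} showed the same for groups with
no non-abelian free subgroup, and Karlsson and Noskov \cite{KN} gave criteria
in terms of generating sets. Olshanskii, Osin and Sapir
\cite[Proposition~4.28]{OOS} treated groups that have an asymptotic cone
without cut points. Thickness was introduced by Behrstock, Dru\c{t}u and Mosher
\cite{BDM}.

To my knowledge, the only previous proof of Theorem~\ref{main} is the one in
\cite{L}. It has five parts, numbered here as in the arXiv version:
\begin{enumerate}\itemsep0pt
\item[(i)] Karlsson's lemma that distant quasi-geodesics have small Floyd
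length, quoted from \cite{K,GP};
\item[(ii)] an induction producing quasi-geodesics near every point
(Lemma~1.6);
\item[(iii)] a divergence criterion, proved using (i) (Proposition~2.1);
\item[(iv)] a lemma producing quasi-geodesic rays that avoid a ball
(Lemma~3.1);
\item[(v)] the main induction, which joins two distant points through two such
rays and a chain of $m$ pieces, choosing a radius for each piece so that
crossing it costs $O(\varepsilon/m)$ (Theorem~3.3).
\end{enumerate}

\paragraph{What is new.}
We change the statement that is proved by induction. The \emph{horosphere} at a
point $\xi$ is the union of the bi-infinite quasi-geodesics, with a fixed
constant, that have both ends at $\xi$. Our inductive statement is an inclusion
of sets:
\begin{quote}
\emph{every thick subset of $X$ lies in a bounded neighbourhood of one
horosphere.}
\end{quote}
Its inductive step is just uniqueness of limits, and it replaces (ii) and (v).
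The single inequality \eqref{key} replaces (i) and (iv). Of (iii), only the
bound for one detour remains. No outside result is used.

The proof also gives more. It yields an explicit rate of convergence to the
boundary point that does not depend on the divergence constants of the pieces.
Moreover, \cite{L} strengthens the definition of \cite{BDM} by requiring the
pieces of order $0$ to be wide rather than unconstricted.
Theorem~\ref{ext} removes this requirement. It is not needed for
Theorem~\ref{main}.

\paragraph{Sources of ideas.}
Horospheres of this kind were defined by Gerasimov and Potyagailo
\cite[\S3.2]{GP} for relatively hyperbolic groups. Splitting a geodesic at its
point nearest the basepoint is the idea behind Karlsson's lemma \cite{K}. The
use of $tf(t)\to0$ to bound a detour of linear length is taken from \cite{L}.
The induction is modelled on the result of \cite{BDM} that a thick space inside
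a relatively hyperbolic space stays near one peripheral subset.

\section{Definitions}\label{sec:def}

Let $X$ be a connected, locally finite graph, viewed as a geodesic space
$(X,d)$ with edges of length $1$. Fix a vertex $b$ and write $\nm{x}=d(b,x)$.
Let $N_D(A)$ be the set of points at distance at most $D$ from some point
of~$A$.

\paragraph{The Floyd boundary.}
A \emph{Floyd function} is a positive, non-increasing, summable function $f$ on
$\{0,1,2,\dots\}$. (It is usual to require also that $f(n)/f(n+1)$ be bounded.
We do not need this.) Rescale each edge $e$ to have length $f(d(b,e))$, and let
$\rho$ be the resulting path metric. Let $\overline X$ be the completion of
$(X,\rho)$. The \emph{Floyd boundary} is $\partial_fX=\overline X\setminus X$.
Below, limits of points are taken in $\overline X$. Lengths, neighbourhoods and
bounded sets refer to $d$.

Put $f(t)=f(\lfloor t\rfloor)$ for real $t\ge0$, and $f(t)=f(0)$ for $t<0$. The
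scaling factor at an interior point $x$ of an edge is then $f(\nm x)$. Hence
\begin{equation}\label{path}
\rho(x,y)\le \ell f(r)\quad
\text{if $x,y$ are joined by a path of length $\le\ell$ on which
$\nm{\cdot}\ge r$.}
\end{equation}
Applied to a geodesic, this gives
\begin{equation}\label{near}
\rho(x,y)\le Df(\nm x-D)\quad\text{if } d(x,y)\le D.
\end{equation}
Note also that $tf(t)\le2\int_{t/2}^{t}f\to0$ as $t\to\infty$.

\paragraph{Thickness.}
Fix $C\ge1$. A \emph{line} is a sequence $q=(q_n)_{n\in\mathbb Z}$ in $X$ with
\[
\tfrac1C|m-n|-1\le d(q_m,q_n)\le C|m-n|\qquad\text{for all } m,n.
\]
Shifting or reversing the indices of a line gives a line. A non-empty set
$Y\subseteq X$ is \emph{wide}, or \emph{$C$-thick of order at most $0$}, if the
following hold.
\begin{itemize}\itemsep0pt
\item[(W1)] Every point of $Y$ is within distance $C$ of a line contained
in $Y$.
\item[(W2)] (Linear divergence.) There are $\delta\in(0,1)$ and
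$\gamma,L\ge0$, which may depend on $Y$, with this property. If $y,z,c\in Y$
and $r=d(c,\{y,z\})>0$, then $y$ and $z$ are joined by a path of length at most
$Ld(y,z)+L$ that stays at distance at least $\delta r-\gamma$ from $c$.
\end{itemize}
For $k\ge1$, a non-empty set $Y$ is \emph{$C$-thick of order at most $k$} if it
has a family of subsets, called \emph{pieces}, each $C$-thick of order at most
$k-1$, such that the following hold.
\begin{itemize}\itemsep0pt
\item[(T1)] The $C$-neighbourhoods of the pieces cover $Y$.
\item[(T2)] Any two pieces are the first and last terms of a finite sequence of
pieces $Z_1,\dots,Z_m$ in which every $N_C(Z_i)\cap Z_{i+1}$ is unbounded.
\end{itemize}
The graph $X$ is \emph{thick} if it is $C$-thick of order at most $k$ for some
$C$ and $k$. A finitely generated group is thick if its Cayley graph is.

These are the conditions of \cite[Definitions~1.2 and~1.4]{L}, with two
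harmless changes. We do not require the path in (W2) to lie in $Y$, and we use
lines in place of bi-infinite $C$-quasi-geodesics. Sampling such a
quasi-geodesic at unit steps gives a line once $C$ is enlarged, and enlarging
$C$ preserves every condition. So every graph that is thick in the sense of
\cite{L} is thick in our sense.

\section{Proof of Theorem~\ref{main}}

For $\xi\in\overline X$, let the \emph{horosphere} $H(\xi)$ be the union of all
lines $q$ such that $q_n\to\xi$ both as $n\to+\infty$ and as $n\to-\infty$.

\begin{lemma}\label{horo}
Every line $q$ has limits $q^\pm=\lim_{n\to\pm\infty}q_n$. If $D\ge0$,
$x_i\in N_D(H(\xi))$ and $\nm{x_i}\to\infty$, then $x_i\to\xi$.
\end{lemma}

\begin{proof}
Since $\nm{q_n}\to\infty$ as $|n|\to\infty$, we may shift the indices so that
$\nm{q_0}$ is minimal. Then $d(q_0,q_m)\le2\nm{q_m}$, and so
$m\le C(2\nm{q_m}+1)$. Hence for all $n,j\ge0$,
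\begin{equation}\label{key}
\nm{q_n}+j\;\le\;\nm{q_0}+C(n+j)\;\le\;3C^2\bigl(\nm{q_{n+j}}+1\bigr).
\end{equation}
By \eqref{near} and \eqref{key}, for $n\ge0$,
\[
\sum_{j\ge0}\rho(q_{n+j},q_{n+j+1})\le E(\nm{q_n}),
\qquad\text{where }\;
E(r)=C\sum_{j\ge0}f\Bigl(\frac{r+j}{3C^2}-2C\Bigr).
\]
As $f$ is non-increasing and $\int_0^\infty f<\infty$, the function $E$ is
finite, non-increasing, and tends to $0$ at $+\infty$. So $q^+$ exists and
$\rho(q_n,q^+)\le E(\nm{q_n})$ for $n\ge0$. By symmetry the same holds for
$q^-$ and $n\le0$. Thus $\rho(y,\xi)\le E(\nm y)$ for every $y\in H(\xi)$. By
\eqref{near},
\begin{equation}\label{rate}
\rho(x,\xi)\le Df(\nm x-D)+E(\nm x-D)\qquad\text{for all } x\in N_D(H(\xi)),
\end{equation}
and the right side tends to $0$ as $\nm x\to\infty$.
\end{proof}

\begin{lemma}\label{wide}
If $Y$ satisfies \textup{(W2)}, then $p^+=q^+$ for all lines $p,q$ in $Y$.
\end{lemma}

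\begin{proof}
As $n\to+\infty$, we have $d(p_n,q_n)=O(n)$ and
$d(p_0,\{p_n,q_n\})\ge n/C-O(1)$. For large $n$, condition (W2) with $c=p_0$
therefore joins $p_n$ to $q_n$ by a path of length $O(n)$ on which
$\nm{\cdot}\ge\delta n/(2C)$. By \eqref{path},
$\rho(p_n,q_n)\le O(n)\,f\bigl(\delta n/(2C)\bigr)\to0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
We prove by induction on $k$:
\begin{quote}
\emph{If $Y\subseteq X$ is $C$-thick of order at most $k$, then
$Y\subseteq N_{(k+1)C}(H(\xi))$ for some $\xi\in\overline X$.}
\end{quote}
Let $k=0$. By Lemma~\ref{wide}, applied to lines and their reverses, all ends
of all lines in $Y$ are one point $\xi$. So $Y\subseteq N_C(H(\xi))$ by (W1).

Let $k\ge1$. Each piece $Z$ lies in $N_{kC}(H(\xi_Z))$ for some $\xi_Z$. If
$N_C(Z)\cap Z'$ is unbounded, choose points $x_i$ in it with
$\nm{x_i}\to\infty$. By Lemma~\ref{horo} they converge both to $\xi_Z$ and to
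$\xi_{Z'}$, so $\xi_Z=\xi_{Z'}$. By (T2) all the $\xi_Z$ are one point $\xi$,
and by (T1) $Y\subseteq N_{(k+1)C}(H(\xi))$. This completes the induction.

Now take $Y=X$. By Lemma~\ref{horo}, every sequence with $\nm{x_i}\to\infty$
converges to $\xi$. Such sequences exist. They cannot converge to a point
$x\in X$, because $\rho(x,y)\ge f(\nm x+1)>0$ when $d(x,y)\ge1$. So
$\xi\in\partial_fX$. Any other $\rho$-Cauchy sequence has a bounded
subsequence, and so converges to a point of $X$ by local finiteness. Hence
$\partial_fX=\{\xi\}$.
\end{proof}

The proof shows that \eqref{rate} holds for every $x\in X$ with $D=(k+1)C$.
This rate of convergence depends only on $f$, $C$ and $k$.

\section{Unconstricted pieces}

Let $\omega$ be a non-principal ultrafilter on $\mathbb N$, and let $s_i>0$
satisfy $\lim_\omega s_i=\infty$. Consider the sequences $y=(y_i)$ in a
non-empty set $Y\subseteq X$ for which $\lim_\omega\nm{y_i}/s_i<\infty$. Put
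$d_K(y,z)=\lim_\omega d(y_i,z_i)/s_i$, and identify sequences at distance $0$.
The result $K$ is an \emph{asymptotic cone} of $Y$ with constant observation
points. Its basepoint $o$ is the class of the constant sequences, and
$d_K(o,y)=\lim_\omega\nm{y_i}/s_i$. Consider the following condition.
\begin{itemize}
\item[(U)] For some $\omega$ and $(s_i)$, which may depend on $Y$, the space
$K\setminus\{o\}$ is connected.
\end{itemize}
An unconstricted space in the sense of \cite{BDM} satisfies (U). Indeed, for
some $\omega$ and $(s_i)$ its cones have no cut points at all, whatever the
observation points.

\begin{theorem}\label{ext}
Theorem~\ref{main} remains true if, in the definition of thickness, each set of
order $0$ is only required to satisfy \textup{(W1)} and at least one of
\textup{(W2)} and \textup{(U)}.
\end{theorem}

\begin{proof}
Condition (W2) was used only in Lemma~\ref{wide}, so it suffices to derive the
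conclusion of that lemma from (U). Fix a line $p$ in $Y$. For a sequence $y$
representing a point of $K\setminus\{o\}$, put
\[
u(y)=\lim\nolimits_\omega\rho(y_i,p^+).
\]
This is finite, because $\rho(b,\cdot)\le\int_0^\infty f$.

Suppose that $d_K(y,z)<d_K(o,y)/2$, and put $t_i=\nm{y_i}/2$. Then
$\lim_\omega t_i=\infty$, and $d(y_i,z_i)\le t_i$ for $\omega$-almost all $i$.
By \eqref{near},
\[
\lim\nolimits_\omega\rho(y_i,z_i)\le\lim\nolimits_\omega t_if(t_i)=0,
\]
so $u(y)=u(z)$. Thus $u$ is a well-defined, locally constant function on
$K\setminus\{o\}$. By (U) it is constant.

For any line $q$ in $Y$, the sequence $(q_{\lceil s_i\rceil})$ represents a
point of $K$ whose distance from $o$ lies in $[1/C,C]$. The value of $u$ there
is $\rho(q^+,p^+)$. Taking $q=p$ shows that the constant is $0$. Hence
$q^+=p^+$ for every line $q$ in $Y$.
\end{proof}

For groups of order $0$, triviality of the boundary under (U) was already known
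\cite[Proposition~4.28]{OOS}. To my knowledge, Theorem~\ref{ext} is new for
higher orders.

\end{document}
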